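\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Im}{{\rm Im}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Linear Weingarten tori of hyperbolic type]{Spectral curves and closed linear Weingarten surfaces of hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

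An oriented surface in Euclidean $3$--space is a \emph{linear Weingarten surface} if its Gauss curvature $K$ and mean curvature $H$ satisfy
\begin{equation}\label{eq:LW}
aK+2bH+c=0
\end{equation}
for real constants $a,b,c$, not all zero. This is the Euler--Lagrange equation of a linear combination of total mean curvature, area and volume. It is \emph{elliptic}, \emph{parabolic} or \emph{hyperbolic} according as $b^2-ac$ is positive, zero or negative. In the first two cases many closed solutions other than round spheres are known. Parabolic relations with $b\neq0$ are solved by tubes about closed curves. The elliptic relations \cite{GMM} include that of constant mean curvature, for which Wente \cite{Wente} found immersed tori. These tori were subsequently classified by hyperelliptic spectral curves \cite{PS,Hitchin,Bobenko}, and they come in families of arbitrarily large dimension \cite{EKT,Jaggy}.

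The model hyperbolic relation is $K=-1$, which by Hilbert's theorem has no complete solution. Other hyperbolic relations behave differently. Corro, Ferreira and Tenenblat \cite{CFT} obtained complete examples as Ribaucour transforms of the cylinder, and L\'opez \cite{Lopez} found complete periodic examples in his classification of the rotational solutions. These surfaces are not compact and, to our knowledge, no closed example has been given. The difficulty is that the solutions of a hyperbolic relation are parallel to \emph{pseudospherical fronts}, that is, to surfaces of constant negative curvature with singularities. Fronts of finite type have been studied, also numerically, by Melko and Sterling \cite{MS}. However, closing such a front is not enough, since in general all of its parallel surfaces are singular as well.

In this paper we answer two questions. Which hyperbolic relations are satisfied by a closed immersed surface? Can such a surface be deformed while preserving the relation?

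We show that \emph{a hyperbolic relation \eqref{eq:LW} has a closed immersed solution if and only if $b\ne0$}. Thus constant negative curvature is the only exception, and a closed solution exists precisely when some circular cylinder satisfies the relation. As for the second question, \emph{for every hyperbolic relation with $b\neq 0$ there are real analytic families of immersed tori of arbitrarily large dimension}, in which each congruence class occurs only finitely often. The principal curvatures of these tori can be made uniformly as close as we wish to those of the cylinder. The precise statement is Theorem~\ref{thm:main}. We also show that there is no closed embedded solution when $ac\geq 4b^2$. We do not decide whether there is one when $b^2<ac<4b^2$.

The proof treats closedness and regularity as conditions on the same spectral curve. Closedness is expressed by the periods of two meromorphic differentials. Regularity holds on the entire isospectral set once the branch points are close enough to positive real double points. We exhibit curves of genus two which have this property and for which the translational periods vanish. We then raise the genus by opening real double points, and make the remaining periods rational by a small perturbation.

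The tools are adapted from the theory of constant mean curvature tori. Polynomial Killing fields appear in \cite{PS,BFPP,MS}, and the description of the monodromy by differentials of the second kind in \cite{Hitchin,Bobenko}. The polynomial equations for period preserving deformations come from \cite{GS,KSS}; see \cite{HOS} for a recent account. Induction on the genus by opening double points was used in \cite{Jaggy,CS}. Our curves of genus two are sine--Gordon counterparts of those of the Wente tori \cite{Abresch}. We prove all statements in the form in which we need them.

\section{Linear Weingarten surfaces of finite type}\label{sec:finite}

Let $f\colon M\to\R^3$ be a smooth immersion of an oriented surface with unit normal $N$. We write $dN=-df\circ S$, so that $K=\det S$ and $H=\frac12\tr S$. A surface is \emph{closed} if it is compact, connected and without boundary.

Assume that $b^2<ac$. Then $c\neq0$ and we may divide \eqref{eq:LW} by $c$ to obtain $c=1$. Put $r=\sqrt{a-b^2}$ and $t=b/r$. An immersion $rf$ satisfies \eqref{eq:LW} if and only if $f$ satisfies
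\begin{equation}\label{eq:normal}
(1+t^2)K+2tH+1=0\,.
\end{equation}
It therefore suffices to study \eqref{eq:normal}, and the condition $b\neq0$ becomes $t\neq 0$.

Let $k=(0,0,1)$. We call vectors in $k^\perp$ \emph{horizontal} and multiples of $k$ \emph{vertical}, and we write $e(\varphi)=(\cos\varphi,\sin\varphi,0)$. The inner product and the cross product are extended complex bilinearly, and $[x]$ denotes the skew endomorphism $y\mapsto x\times y$. For $g\geq0$ let $\Lambda_g$ be the real vector space of Laurent polynomials
\[
\xi=\sum_{j=-g}^{g}\xi_j\lambda^j,\qquad \xi_j\in\R^3,
\]
for which $\xi_j$ is horizontal when $g-j$ is even and vertical when $g-j$ is odd. For such a $\xi$ we have
\begin{equation}\label{eq:norm}
\langle\xi,\xi\rangle=\lambda^{-2g}P(\mu),\qquad \mu=\lambda^2,
\end{equation}
with a real polynomial $P$ of degree at most $2g$. Given a monic real polynomial $P$ of degree $2g$ with $P(0)>0$, the \emph{isospectral set} $\cK(P)$ consists of all $\xi\in\Lambda_g$ satisfying \eqref{eq:norm}. It is compact, because \eqref{eq:norm} bounds $|\xi(\lambda)|$ for $\lambda\in[1,2]$. On $\cK(P)$ the coefficients
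\[
A=\xi_g,\qquad B=\xi_{-g}
\]
have lengths $|A|=1$ and $|B|=\ell:=\sqrt{P(0)}$.

Let $g\geq1$, write $\xi_{g-1}=\alpha k$ and $\xi_{1-g}=\beta k$, and put
\[
U=\lambda A+\tfrac12\alpha k,\qquad V=-\lambda^{-1}B-\tfrac12\beta k\,.
\]
The right hand sides of the Lax equations
\begin{equation}\label{eq:Lax}
\xi_u=\xi\times U,\qquad \xi_v=\xi\times V
\end{equation}
lie in $\Lambda_g$, and so define two vector fields on $\Lambda_g$. Comparing coefficients, the derivatives along these vector fields are
\begin{equation}\label{eq:coeff}
\begin{aligned}
A_u&=\tfrac12\alpha\,k\times A, & B_u&=-\tfrac12\alpha\,k\times B, & \beta_uk&=-A\times B,\\
A_v&=\tfrac12\beta\,k\times A, & B_v&=-\tfrac12\beta\,k\times B, & \alpha_vk&=-A\times B.
\end{aligned}
\end{equation}
These equations give
\begin{equation}\label{eq:flat}
V_u-U_v+U\times V=0\,,
\end{equation}
and by the Jacobi identity the two vector fields commute. Since they preserve $\langle\xi,\xi\rangle$, every $\xi^0\in\cK(P)$ is the value at the origin of a unique solution $\xi\colon\R^2\to\cK(P)$ of \eqref{eq:Lax}, a \emph{polynomial Killing field}.

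Write $A=e(\varphi_+)$ and $B=\ell\, e(\varphi_-)$ with smooth functions $\varphi_\pm$ on $\R^2$, and let $\omega=\varphi_+-\varphi_-$. Then \eqref{eq:coeff} shows that
\begin{equation}\label{eq:angles}
d\omega=2\,d\varphi_+=-2\,d\varphi_-=\alpha\,du+\beta\,dv\,,
\end{equation}
and that $\omega$ solves the sine--Gordon equation $\omega_{uv}=\ell\sin\omega$.

By \eqref{eq:flat} the connections $d+[U]du+[V]dv$ are flat for all $\lambda\in\C_*$. Hence there is a unique frame $R\colon\R^2\times\C_*\to{\bf SO}(3,\C)$ with
\[
R^{-1}dR=[U]\,du+[V]\,dv,\qquad R(0,0)=1\,.
\]
It is holomorphic in $\lambda$ and real for real $\lambda$, and \eqref{eq:Lax} says that
\begin{equation}\label{eq:parallel}
R\,\xi=\xi^0\,.
\end{equation}
Following Sym \cite{Sym} we define maps $F,N,f\colon\R^2\to\R^3$ by
\begin{equation}\label{eq:Sym}
[F]=(\partial_\lambda R)R^{-1}\big|_{\lambda=1},\qquad N=Rk\big|_{\lambda=1},\qquad f=F+tN\,.
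\end{equation}
They depend real analytically on $(u,v)$ and $\xi^0$. The map $F$ is a pseudospherical front and $f$ is its parallel surface. The regularity of $f$ is controlled by the following quantity.

\begin{definition}
The \emph{amplitude} of a monic real polynomial $P$ of degree $2g$ with $P(0)>0$ is
\[
m(P)=\max_{\xi\in\cK(P)}\frac{|A\times B|}{|B|}\,,
\]
with $m(P)=0$ if $\cK(P)$ is empty.
\end{definition}

Thus $|\sin\omega|\leq m(P)$ along every polynomial Killing field in $\cK(P)$.

\begin{lemma}\label{lem:regular}
Let $g\ge1$ and $t\neq0$, and suppose that
\begin{equation}\label{eq:small}
m(P)<\frac{2|t|}{1+t^2}\,.
\end{equation}
Then for every $\xi^0\in\cK(P)$ the map $f$ is an immersion with unit normal $N$ which satisfies \eqref{eq:normal}. With $\theta=\arctan t$, its metric and Gauss curvature are
\begin{gather}
|df|^2=(1+t^2)\big(du^2+2\ell\cos(\omega-2\theta)\,du\,dv+\ell^2dv^2\big),\label{eq:metric}\\
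K=-\frac{\sin\omega}{(1+t^2)\sin(\omega-2\theta)}\,.\label{eq:K}
\end{gather}
\end{lemma}

\begin{proof}
With $R$ evaluated at $\lambda=1$ we have
\[
F_u=RA,\quad F_v=RB,\quad N_u=R(A\times k),\quad N_v=-R(B\times k)\,.
\]
Therefore
\begin{equation}\label{eq:df}
\begin{aligned}
f_u&=R(A+tA\times k)=\sqrt{1+t^2}\;R\,e(\varphi_+-\theta),\\
f_v&=R(B-tB\times k)=\ell\sqrt{1+t^2}\;R\,e(\varphi_-+\theta).
\end{aligned}
\end{equation}
Both vectors are perpendicular to $N$, and \eqref{eq:metric} follows. Condition \eqref{eq:small} gives $|\sin\omega|<|\sin2\theta|$. Hence $\sin(\omega-2\theta)$ has no zeros and $f$ is an immersion.

Next, we have
\[
N_u\times N_v=-F_u\times F_v=\ell\sin\omega\; N\,.
\]
Since $dN=-df\circ S$ and $dF=df\circ(1+tS)$, the first equality reads $\det S=-\det(1+tS)$, which is \eqref{eq:normal}. Comparison with $f_u\times f_v=-\ell(1+t^2)\sin(\omega-2\theta)N$ gives \eqref{eq:K}.
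\end{proof}

We will obtain \eqref{eq:small} from the following properties of the amplitude.

\begin{lemma}\label{lem:amplitude}
In each degree the function $m$ is upper semicontinuous. Moreover $m(1)=0$, and
\[
m\big((\mu-\mu_0)^2P\big)\leq m(P)\qquad\text{for all }\mu_0>0\,.
\]
\end{lemma}

\begin{proof}
Let $P_n\to P$ and $\xi^{(n)}\in\cK(P_n)$. By \eqref{eq:norm} the $\xi^{(n)}$ are uniformly bounded on $[1,2]$, so a subsequence converges to an element of $\cK(P)$. This proves upper semicontinuity. For $g=0$ we have $A=B$, and thus $m(1)=0$.

Now let $\xi\in\cK((\mu-\mu_0)^2P)$. The vectors $\xi(\pm\sqrt{\mu_0})$ are real and have length zero. Hence $\xi=(\lambda-\mu_0\lambda^{-1})\eta$ for a Laurent polynomial $\eta$. The factor is odd in $\lambda$, so $\eta\in\Lambda_g$, and \eqref{eq:norm} shows that $\eta\in\cK(P)$. The extreme coefficients of $\xi$ are $\eta_g$ and $-\mu_0\eta_{-g}$, which proves the inequality.
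\end{proof}

\section{The spectral curve and the closing conditions}

We now give conditions on $P$ under which the immersions of the previous section are doubly periodic. For $g\geq 2$ let $\cP_g$ be the set of monic real polynomials of degree $2g$ whose roots are simple and non--real. This is an open subset of a real affine space of dimension $2g$, and its elements are positive on $\R$. The \emph{spectral curve} $\Sigma=\Sigma_P$ of $P\in\cP_g$ is the compact Riemann surface of genus $g$ given by
\[
\nu^2=\mu P(\mu)\,.
\]
It is branched over $0$, $\infty$ and the roots of $P$. It carries the hyperelliptic involution $\sigma(\mu,\nu)=(\mu,-\nu)$ and the real structure $\rho(\mu,\nu)=(\bar\mu,\bar\nu)$.

For a real polynomial $q$ of degree at most $g+1$ put
\[
\Theta_q=\frac{q(\mu)\,d\mu}{\mu\nu}\,.
\]
This differential has poles of order at most two over $0$ and $\infty$, and no other poles. It has no residues, since $\sigma^*\Theta_q=-\Theta_q$. As $\rho^*\Theta_q=\overline{\Theta_q}$, its period homomorphism $\chi_q$ lies in
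\[
W=\big\{\chi\in\Hom(H_1(\Sigma,\Z),\C)\ :\ \chi\circ\rho_*=\bar\chi\big\}\,.
\]
This is the fixed set of an antilinear involution of $\C^{2g}$, so $\dim_\R W=2g$.

Near the point over $\mu=0$ we use the coordinate $\lambda$, with $\mu=\lambda^2$ and $\nu=\lambda\sqrt{P(\lambda^2)}$, where the root is positive for real $\lambda$. Then
\[
\Theta_q=\frac{2q(\lambda^2)\,d\lambda}{\lambda^2\sqrt{P(\lambda^2)}}
\]
has a unique primitive $p_q$ which is odd in $\lambda$. We continue it along the positive real axis. Its value $p_q(1)$ is real and depends smoothly on $P$ and linearly on $q$. For two polynomials $q_1,q_2$ we abbreviate $\Theta_{q_i},\chi_{q_i},p_{q_i}$ by $\Theta_i,\chi_i,p_i$.

\begin{definition}\label{def:admissible}
Let $P\in\cP_g$ and let $q_1,q_2$ be real polynomials of degree at most $g+1$. The triple $(P,q_1,q_2)$ is \emph{admissible} if
\begin{enumerate}
\item all periods of $\Theta_1$ and $\Theta_2$ are real, and
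\item $q_i=(\mu-1)\tilde q_i$, where $\tilde q_1$ and $\tilde q_2$ have no common root and at least one of them has degree $g$.
\end{enumerate}
An admissible triple is \emph{periodic} if, for $i=1,2$, all periods of $\Theta_i$ lie in $4\pi\Z$ and $p_i(1)\in2\pi\Z$.
\end{definition}

Condition (2) is open among pairs with $q_1(1)=q_2(1)=0$. It implies that $q_1$ and $q_2$ are linearly independent.

\begin{theorem}\label{thm:closing}
Let $(P,q_1,q_2)$ be periodic with $m(P)<1$. Then there is a lattice $\Gamma\subset\R^2$ of rank two such that, for every $\xi^0\in\cK(P)$, the polynomial Killing field $\xi$ and the maps $F$, $N$ and $f$ are $\Gamma$--periodic.
\end{theorem}

\begin{proof}
Let $q$ be one of the $q_i$, let $q_\infty$ be its coefficient of $\mu^{g+1}$, and put
\[
\gamma=(u_\gamma,v_\gamma)=\Big(2q_\infty,\ \frac{2q(0)}{P(0)}\Big)\,.
\]
We show that $\gamma$ is a period by constructing its monodromy.

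The primitive $p=p_q$ continues to a function on $\Sigma$ which is well defined modulo $4\pi\Z$ and satisfies $\sigma^*p\equiv-p$ modulo $4\pi\Z$. Near each branch point it therefore differs by an element of $2\pi\Z$ from a primitive which is odd under $\sigma$. In particular, $p\in2\pi\Z$ at the roots of $P$.

For $\lambda\in\C_*$ with $P(\lambda^2)\neq0$ choose a point $(\lambda^2,\nu)\in\Sigma$. By \eqref{eq:norm} the vector $n=\lambda^{g+1}\xi^0/\nu$ satisfies $\langle n,n\rangle=1$, so that
\begin{equation}\label{eq:monodromy}
\cM:=\exp\big(p\,[n]\big)=1+\frac{\sin p}{\nu}\,\lambda^{g+1}[\xi^0]+\frac{1-\cos p}{\nu^2}\,\lambda^{2g+2}[\xi^0]^2\,.
\end{equation}
The two fractions are single valued and invariant under $\sigma$. They are holomorphic at the roots of $P$, where $\nu$ is a local coordinate. Hence $\cM$ is a holomorphic map $\C_*\to{\bf SO}(3,\C)$, and $\cM\xi^0=\xi^0$.

The odd primitives of $\Theta_q$ near $\mu=\infty$ and $\mu=0$ satisfy
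\[
\frac p\nu=2q_\infty\mu^{-g}+O(\mu^{-g-1})\qquad\text{and}\qquad \frac p\nu=-\frac{2q(0)}{P(0)\mu}+O(1)
\]
respectively. Consequently
\begin{equation}\label{eq:asymptotics}
\begin{aligned}
\cM^{-1}\exp\big(u_\gamma\lambda^{1-g}[\xi^0]\big)&\to1 &&\text{as }\lambda\to\infty,\\
\cM^{-1}\exp\big(-v_\gamma\lambda^{g-1}[\xi^0]\big)&\to1 &&\text{as }\lambda\to0.
\end{aligned}
\end{equation}
To compare this with the frame, put
\[
G_\infty=\exp\big(-u\lambda^{1-g}[\xi^0]\big)R,\qquad G_0=\exp\big(v\lambda^{g-1}[\xi^0]\big)R\,.
\]
Both equal $1$ at the origin, and \eqref{eq:parallel} gives
\begin{align*}
G_\infty^{-1}dG_\infty&=[U-\lambda^{1-g}\xi]\,du+[V]\,dv,\\
G_0^{-1}dG_0&=[U]\,du+[V+\lambda^{g-1}\xi]\,dv\,.
\end{align*}
The first form is holomorphic at $\lambda=\infty$ and the second at $\lambda=0$. By \eqref{eq:angles} their values there are $-\frac12[k]\,d\omega$ and $\frac12[k]\,d\omega$. Thus $G_\infty(\gamma)$ and $G_0(\gamma)$ extend holomorphically to these points, with values $\exp(-\delta[k])$ and $\exp(\delta[k])$, where $\delta=\frac12(\omega(\gamma)-\omega(0))$.

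By \eqref{eq:asymptotics} the map $\cM^{-1}R(\gamma)$ is holomorphic on $\CP^1$, and so it is constant:
\[
\cM^{-1}R(\gamma)=\exp(-\delta[k])=\exp(\delta[k])\,.
\]
It follows that $\delta\in\pi\Z$. On the other hand $|\sin\omega|\le m(P)<1$ confines $\omega$ to an interval of length less than $\pi$. Hence $\delta=0$ and $R(\gamma)=\cM$.

Now \eqref{eq:parallel} gives $\xi(\gamma)=\xi^0$. Thus $\xi$ has period $\gamma$, and $R(z+\gamma)=\cM R(z)$ for all $z\in\R^2$. Since $p(1)\in2\pi\Z$ and $q(1)=0$, equation \eqref{eq:monodromy} shows that $\cM=1+O((\lambda-1)^2)$. By \eqref{eq:Sym} the maps $F$, $N$ and $f$ have period $\gamma$.

It remains to see that the periods $\gamma_1,\gamma_2$ obtained from $q_1,q_2$ are linearly independent. The vector $\gamma$ depends linearly on $q$. If it vanishes for a real linear combination $q$ of $q_1$ and $q_2$, then $\Theta_q$ is a holomorphic differential with real periods, and so $q=0$. As $q_1,q_2$ are independent, we may take $\Gamma=\Z\gamma_1+\Z\gamma_2$, which does not depend on $\xi^0$.
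\end{proof}

\section{Spectral curves of small amplitude}

Our next task is to find periodic triples of arbitrary genus and arbitrarily small amplitude. We first show that it suffices to find admissible ones. Near a given $P\in\cP_g$ we identify the homology groups of the spectral curves by continuity. This identifies the spaces $W$, and we obtain a smooth \emph{period map}
\[
\Psi(P,q_1,q_2)=\big(\chi_i,\ p_i(1),\ q_i(1)\big)_{i=1,2}\in(W\times\R\times\R)^2,
\]
where $q_1,q_2$ range over all real polynomials of degree at most $g+1$.

\begin{lemma}\label{lem:period}
The period map is a local diffeomorphism at every admissible triple.
\end{lemma}

\begin{proof}
Source and target both have dimension $4g+4$. Let $(\dot P,\dot q_1,\dot q_2)$ lie in the kernel of $d\Psi$, where a dot denotes the variation at fixed $\mu$. The differential
\[
\dot\Theta_i=\frac{2P\dot q_i-\dot Pq_i}{2\mu P\nu}\,d\mu
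\]
is odd under $\sigma$. Its poles lie at the branch points and have order at most two, and all of its residues and periods vanish. Hence it is the derivative of an odd meromorphic function whose poles are simple and lie at the branch points. That is,
\[
\dot\Theta_i=d(r_i/\nu)
\]
for a polynomial $r_i$ of degree at most $g+1$. Explicitly,
\begin{equation}\label{eq:Whitham}
2P\dot q_i-\dot Pq_i=2\mu Pr_i'-(P+\mu P')r_i\,.
\end{equation}

Both $\dot p_i$ and $r_i/\nu$ are odd primitives of $\dot\Theta_i$ near $\lambda=0$, so they agree along the real axis. Thus $\dot p_i(1)=0$ gives $r_i(1)=0$. Furthermore, $\dot\Theta_i$ vanishes over $\mu=1$ because $q_i(1)=\dot q_i(1)=0$. We conclude that $(\mu-1)^2$ divides $r_i$.

Eliminating $\dot P$ from the two equations \eqref{eq:Whitham} shows that $P$ divides $\mu P'(q_2r_1-q_1r_2)$. The roots of $P$ are simple and different from $0$ and $1$. Therefore $q_2r_1-q_1r_2$ is divisible by $(\mu-1)^3P$. Its degree is at most $2g+2$, and so it vanishes.

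Since $\tilde q_1$ and $\tilde q_2$ are coprime, we obtain $r_i=s\tilde q_i$ for a single polynomial $s$. One of the $\tilde q_i$ has degree $g$, so $\deg s\leq1$. One of them is non--zero at $\mu=1$, so $s$ has a double root there. Hence $s=0$, and \eqref{eq:Whitham} becomes $2P\dot q_i=\dot Pq_i$. At each of the $2g$ roots of $P$ one of the $q_i$ is non--zero, so $\dot P$ vanishes at all of them. As $\deg\dot P<2g$, we get $\dot P=0$ and then $\dot q_i=0$.
\end{proof}

\begin{corollary}\label{cor:dense}
If $(P,q_1,q_2)$ is admissible, then every neighbourhood of $P$ in $\cP_g$ contains the first entry of a periodic triple.
\end{corollary}

\begin{proof}
The real valued elements of $W$ are the solutions of $\chi\circ\rho_*=\chi$, a linear system with integer coefficients. The rational valued elements are therefore dense among them. By Lemma~\ref{lem:period} there are arbitrarily close triples for which $\chi_i$ and $p_i(1)$ are rational and $q_i(1)=0$. These are admissible, and they become periodic when $q_1,q_2$ are multiplied by $4\pi$ times a common denominator.
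\end{proof}

We begin the construction of admissible triples in genus two, with four branch points close to $\mu=1$.

\begin{lemma}\label{lem:genus2}
There are admissible triples of genus two with $P$ arbitrarily close to $(\mu-1)^4$.
\end{lemma}

\begin{proof}
For $\psi_0\in(0,\pi)$ and a continuous function $\phi$ put
\[
I(\phi)=\int_{-\psi_0}^{\psi_0}\frac{\phi(\psi)\,d\psi}{\sqrt{\cos\psi-\cos\psi_0}}\,.
\]
The number $I(\cos\psi)$ depends continuously on $\psi_0$. It is positive for $\psi_0=\pi/2$ and tends to $-\infty$ as $\psi_0\to\pi$, since $(1+\cos\psi)^{-1/2}$ is not integrable at $\pm\pi$. We fix $\psi_0\in(\pi/2,\pi)$ with
\begin{equation}\label{eq:eight}
I(e^{i\psi})=I(\cos\psi)=0\,.
\end{equation}
This is the closing condition of Euler's figure--eight elastica. For small $\epsilon>0$, and $\tau\in\R$ to be determined, let
\begin{align*}
P&=(\mu-1)^4-2\epsilon\cos\psi_0\;\mu(\mu-1)^2+\epsilon^2\mu^2,\\
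q_1&=(\mu-1)(\mu^2-1),\\
q_2&=(\mu-1)\big((\mu-1)^2-\epsilon\tau\mu\big).
\end{align*}
Near $\mu=1$ we use the coordinate $w=\lambda-\lambda^{-1}$, with $\lambda$ near $1$. Then
\[
P=\mu^2D,\qquad D=w^4-2\epsilon\cos\psi_0\;w^2+\epsilon^2\,.
\]
The roots of $P$ are the four points $w=\pm\sqrt\epsilon\,e^{\pm i\psi_0/2}$, so $P\in\cP_2$. Using $dw=(\lambda+\lambda^{-1})\,d\lambda/\lambda$ we find
\[
\Theta_1=\frac{2w^2\,dw}{\sqrt D},\qquad \Theta_2=\frac{2(w^2-\epsilon\tau)\,w\,dw}{\sqrt{4+w^2}\,\sqrt D}\,.
\]

Let $Z_\pm$ be the cycles on $\Sigma$ lying over the two disjoint arcs
\[
w=\pm\sqrt\epsilon\,e^{i\psi/2},\qquad |\psi|\leq\psi_0\,.
\]
These arcs join two of the three pairs of branch points, so $Z_+$ and $Z_-$ are independent in homology. The real structure reverses each arc and fixes both points over its midpoint, whence $\rho_*Z_\pm=-Z_\pm$. Since $\rho$ reverses intersection numbers, the $(-1)$--eigenspace of $\rho_*$ on $H_1(\Sigma,\R)$ is isotropic. It is therefore spanned by $Z_\pm$. For $\chi\in W$ and any cycle $Z$ we have $2i\,\Im\chi(Z)=\chi(Z-\rho_*Z)$. Thus $\chi$ is real valued provided that $\chi(Z_\pm)=0$.

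Along the arcs $D=2\epsilon^2e^{i\psi}(\cos\psi-\cos\psi_0)$, so $dw/\sqrt D$ is a constant multiple of $d\psi/\sqrt{\cos\psi-\cos\psi_0}$. Hence $\chi_1(Z_\pm)=0$ by \eqref{eq:eight}. Likewise $\chi_2(Z_\pm)=0$ if we choose
\[
\tau=\frac{I\big(e^{3i\psi/2}(4+\epsilon e^{i\psi})^{-1/2}\big)}{I\big(e^{i\psi/2}(4+\epsilon e^{i\psi})^{-1/2}\big)}\,.
\]
Both integrals are real by the symmetry $\psi\mapsto-\psi$, and the denominator is positive for small $\epsilon$. This establishes condition (1) of Definition~\ref{def:admissible}.

To check condition (2), substitute $\sin\frac\psi2=\sin\frac{\psi_0}2\sin x$ and use $\cos\frac{3\psi}2=\cos\frac\psi2\,(1-4\sin^2\frac\psi2)$. This gives
\[
\lim_{\epsilon\to0}\tau=\frac1\pi\int_{-\pi/2}^{\pi/2}\big(1-4\sin^2\tfrac{\psi_0}2\,\sin^2x\big)\,dx=\cos\psi_0\neq0\,.
\]
The roots of $\tilde q_1=\mu^2-1$ are $\pm1$, whereas $\tilde q_2(1)=-\epsilon\tau$ and $\tilde q_2(-1)=4+\epsilon\tau$ are non--zero for small $\epsilon>0$.
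\end{proof}

To raise the genus we open a real double point. At the double point the two polynomials $q_i$ acquire a second common root, and we have to see that it splits.

\begin{lemma}\label{lem:raise}
Let $(P^0,q^0_1,q^0_2)$ be admissible of genus $g$. Then there is a $\mu_0>1$ for which there are admissible triples $(\hat P,\hat q_1,\hat q_2)$ of genus $g+1$ with $\hat P$ arbitrarily close to $(\mu-\mu_0)^2P^0$.
\end{lemma}

\begin{proof}
The function $q^0_1/q^0_2$ is not constant, so we can choose $\mu_0>1$ with
\begin{equation}\label{eq:generic}
q^0_1(\mu_0)\,q^0_2(\mu_0)\neq0,\qquad (q^0_1/q^0_2)'(\mu_0)\neq0\,.
\end{equation}
Let $\Delta$ be a closed disc about $\mu_0$ which contains no root of $\mu P^0q_1^0q_2^0$. For $(P,q_1,q_2)$ near the given triple, real $x_i$ near $\mu_0$ and small real $\delta$, put
\[
\hat P=\big((\mu-\mu_0)^2+\delta^2\big)P,\qquad \hat q_i=(\mu-x_i)\,q_i\,.
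\]
For $\delta\neq0$ we have $\hat P\in\cP_{g+1}$. Outside the interior of $\Delta$ there is a single valued root $\sqrt{(\mu-\mu_0)^2+\delta^2}$ which is asymptotic to $\mu$ at infinity. It identifies the parts of $\Sigma_{\hat P}$ and $\Sigma_P$ over this region. Thus $\Sigma_{\hat P}$ arises from $\Sigma_P$ by replacing the two discs over $\Delta$ with an annulus. On the common part, the differential of $\hat q_i$ is
\[
\hat\Theta_i=\frac{(\mu-x_i)\,h_i\,d\mu}{\sqrt{(\mu-\mu_0)^2+\delta^2}},\qquad h_i=\frac{q_i}{\mu\nu}\,.
\]
This formula also makes sense for $\delta=0$.

On either disc over $\Delta$ the function $h_i$ is holomorphic, has no zeros, and is real for real $\mu$. Contracting $\partial\Delta$ onto the segment between $\mu_0\pm i\delta$ gives
\[
\oint_{\partial\Delta}\hat\Theta_i=2i\int_0^\pi(\mu_0+i\delta\cos\psi-x_i)\,h_i(\mu_0+i\delta\cos\psi)\,d\psi\,.
\]
This vanishes for exactly one value of $x_i$, which we use from now on. It is real by the symmetry $\psi\mapsto\pi-\psi$, it depends analytically on $(\delta,P,q_i)$, and
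\begin{equation}\label{eq:xi}
x_i=\mu_0-\frac{\delta^2}2\,\frac{h_i'(\mu_0)}{h_i(\mu_0)}+O(\delta^4)\,.
\end{equation}

The form $\hat\Theta_i$ now has vanishing periods around both discs. Its periods along the cycles of the common part therefore define a homomorphism $\chi_i^\delta$ on $H_1(\Sigma_P,\Z)$. This lies in $W$, since $\rho^*\hat\Theta_i=\overline{\hat\Theta_i}$. The map
\[
\Psi_\delta(P,q_1,q_2)=\big(\chi_i^\delta,\ p_i(1),\ q_i(1)\big)_{i=1,2}
\]
is smooth in all variables, including $\delta$, and $\Psi_0=\Psi$. By Lemma~\ref{lem:period} and the implicit function theorem, the equation
\[
\Psi_\delta(P,q_1,q_2)=\Psi(P^0,q_1^0,q_2^0)
\]
has a solution for small $\delta$, which tends to $(P^0,q^0_1,q^0_2)$ as $\delta\to0$. We claim that the resulting triple $(\hat P,\hat q_1,\hat q_2)$ is admissible for small $\delta\ne0$.

Let $Z_0$ be a boundary circle of the annulus, and let $\eta$ be the imaginary part of the period homomorphism of $\hat\Theta_i$ on $\Sigma_{\hat P}$. Since $\chi^\delta_i$ is real valued, $\eta$ vanishes on all cycles of the common part. These represent exactly the classes which have intersection number zero with the non--separating curve $Z_0$. Hence $\eta(Z)$ is a constant multiple of $Z_0\cdot Z$. Now $\rho_*Z_0=-Z_0$ and $\rho$ reverses intersection numbers, so $\eta\circ\rho_*=\eta$. But the reality of $\hat P$ and $\hat q_i$ gives $\eta\circ\rho_*=-\eta$. Thus $\eta=0$, which is condition (1).

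Finally, $q_i(1)=0$, and so $\hat q_i=(\mu-1)(\mu-x_i)\tilde q_i$. For small $\delta$ the $\tilde q_i$ are coprime, one of them has degree $g$, and neither has a root in $\Delta$. The points $x_i$ lie in $\Delta$. Since $h_1/h_2=q_1/q_2$, equations \eqref{eq:generic} and \eqref{eq:xi} give
\[
x_1-x_2=-\frac{\delta^2}2\,\frac{(q_1/q_2)'}{q_1/q_2}(\mu_0)+O(\delta^4)\neq0
\]
for small $\delta\neq0$. This proves condition (2).
\end{proof}

\begin{theorem}\label{thm:existence}
For every $g\geq2$ and every $\epsilon>0$ there is a periodic triple $(P,q_1,q_2)$ of genus $g$ with $m(P)<\epsilon$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:amplitude} the condition $m(P)<\epsilon$ is open. It holds for $(\mu-1)^4$, and it is preserved under multiplication by $(\mu-\mu_0)^2$ with $\mu_0>0$. Lemma~\ref{lem:genus2} therefore provides an admissible triple of genus two with $m(P)<\epsilon$. By Lemma~\ref{lem:raise} and induction there is one in every genus $g\geq2$. Corollary~\ref{cor:dense} completes the proof.
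\end{proof}

\section{Families of tori}

A periodic triple of small amplitude yields an immersed torus for each point of its isospectral set. We now determine how many of these tori are geometrically distinct. We call two immersed tori \emph{congruent} if their lifts to $\R^2$ differ by a Euclidean isometry and a diffeomorphism of $\R^2$. In particular, a torus is congruent to each of its finite covers.

The first step is to recover the polynomial Killing field from the connection.

\begin{lemma}\label{lem:unique}
Two polynomial Killing fields $\xi,\eta\colon\R^2\to\cK(P)$ with the same $U$ are equal.
\end{lemma}

\begin{proof}
The difference $\zeta=\xi-\eta$ satisfies $\zeta_u=\zeta\times U$ and $\langle\zeta,\xi+\eta\rangle=0$. Suppose that $\zeta\neq0$, and let $j$ be the largest index for which $\zeta_j$ does not vanish identically. The coefficient of $\lambda^{j+1}$ in the first equation gives $\zeta_j\times A=0$. The coefficient of $\lambda^{j+g}$ in the second gives $\langle\zeta_j,A\rangle=0$. Since $|A|=1$ we obtain $\zeta_j=0$, a contradiction.
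\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $a,b,c$ be real numbers with $b^2<ac$.
\begin{enumerate}
\item There is a closed immersed surface in $\R^3$ with $aK+2bH+c=0$ if and only if $b\neq0$. Every such surface is a torus.
\item Let $b\neq0$, $d\geq1$ and $\epsilon>0$. There is a real analytic family of real analytic immersions
\[
f_y\colon T^2\to\R^3
\]
with $aK+2bH+c=0$, parametrised by a closed ball in $\R^d$, in which each member is congruent to only finitely many others. The principal curvatures of all $f_y$ are everywhere within $\epsilon$ of the values $0$ and $-c/b$ of the circular cylinder.
\end{enumerate}
\end{theorem}

\begin{proof}
In terms of the principal curvatures, the relation implies
\begin{equation}\label{eq:factor}
(a\kappa_1+b)(a\kappa_2+b)=b^2-ac<0\,.
\end{equation}
Hence there are no umbilics, and a closed oriented solution is a torus. If $b=0$ then $K=-c/a<0$, which is impossible at a point of maximal distance from the origin. It remains to prove (2), and we may assume that the relation is \eqref{eq:normal} with $t\neq0$.

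By Theorem~\ref{thm:existence} there is a periodic triple of genus $g=d+2$ which satisfies \eqref{eq:small}. In particular $m(P)<1$. By Lemma~\ref{lem:regular} and Theorem~\ref{thm:closing}, each $\xi^0\in\cK(P)$ gives an immersion of the fixed torus $T^2=\R^2/\Gamma$ which satisfies \eqref{eq:normal}. As $m(P)\to0$, equations \eqref{eq:K} and \eqref{eq:normal} show that $K\to0$ and $H\to-1/(2t)$ uniformly. The assertion about the principal curvatures therefore holds if $m(P)$ is chosen small enough.

We next select the family. Identify the horizontal plane with $\C$ and write, for real $\lambda$,
\[
\xi=\lambda^{-g}h(\mu)+\lambda^{1-g}y(\mu)\,k\,.
\]
Here $h$ is a complex polynomial of degree at most $g$, and $y$ is a real polynomial of degree at most $g-1$. Equation \eqref{eq:norm} becomes
\[
h\bar h+\mu y^2=P,
\]
where $\bar h$ has the conjugate coefficients. Rotations about $k$ multiply $h$ by unit complex numbers, so the quotient of $\cK(P)$ by these rotations is the set $\cK_1$ on which $h$ is monic.

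For $y$ in a neighbourhood $O$ of $0\in\R^g$ we have $P-\mu y^2\in\cP_g$. Let $h_y$ be the monic polynomial whose roots are the roots of $P-\mu y^2$ in the upper half plane. Then $y\mapsto(h_y,y)$ is a real analytic embedding of $O$ onto an open subset of $\cK_1$, with which we identify $O$. We write $f_y$ for the immersion with initial value $(h_y,y)$.

The flows \eqref{eq:Lax} commute with rotations about $k$. By Theorem~\ref{thm:closing} they induce an action of $T^2$ on $\cK_1$, whose orbits are compact submanifolds of dimension at most two. Near a point of $O$ at which the orbit dimension is maximal, the tangent spaces of the orbits form a distribution of rank at most two. Near this point we choose a small closed ball $\mathcal B\subset O$, in an affine subspace of dimension $d=g-2$, whose tangent spaces meet the distribution only in zero. Every orbit meets $\mathcal B$ in a compact discrete set, hence in finitely many points. We will show that each congruence class in the family $(f_y)_{y\in\mathcal B}$ lies in at most eight orbits.

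A congruence between two members preserves the normals. Otherwise the surface would satisfy \eqref{eq:normal} for both $t$ and $-t$, and so would have constant negative curvature. By \eqref{eq:factor} the quadratic form
\[
t\,|df|^2-(1+t^2)\langle df,dN\rangle
\]
is indefinite and non--degenerate. By \eqref{eq:df} and the formulae for $N_u,N_v$, its null directions are $\partial_u$ and $\partial_v$. The reparametrisation of $\R^2$ in a congruence therefore preserves this pair of directions. It also preserves lengths, and $\partial_u$ and $\ell^{-1}\partial_v$ have length $\sqrt{1+t^2}$ for every member of the family. In the coordinates $(u,\ell v)$ its derivative is thus one of the eight signed permutation matrices, and by continuity it is constant.

Suppose that $f_{y'}$ and $f_{y''}$ are both congruent to $f_y$ with the same matrix. Then they differ by a Euclidean isometry and a translation $z_0$ of $\R^2$. By \eqref{eq:metric} their angle functions satisfy
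\[
\cos\big(\omega''(z)-2\theta\big)=\cos\big(\omega'(z+z_0)-2\theta\big)\,.
\]
The function $\sin(\omega-2\theta)$ has no zeros on the connected set $\mathcal B\times\R^2$, and so it has constant sign. Hence $\omega''(z)\equiv\omega'(z+z_0)$ modulo $2\pi$. By \eqref{eq:angles}, the angle function modulo $2\pi$ determines $U$ up to a constant rotation about $k$. Lemma~\ref{lem:unique} now shows that the two polynomial Killing fields agree up to this rotation and the translation by $z_0$. Thus $y'$ and $y''$ lie in the same orbit, as required.
\end{proof}

We conclude by observing that self--intersections cannot be avoided in general. The following is a consequence of Minkowski's integral formulae.

\begin{theorem}
Suppose that a closed embedded surface $M\subset\R^3$ satisfies a hyperbolic relation \eqref{eq:LW} with respect to its outward normal. Then $bc>0$ and the enclosed volume is
\[
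\Vol=\frac{4b^2-ac}{6bc}\,\Area(M)\,.
\]
In particular, a hyperbolic relation with $ac\geq4b^2$ has no closed embedded solution, for either choice of normal.
\end{theorem}

\begin{proof}
We may assume that $a,c>0$. At a point of maximal distance from the origin we have $K>0$ and $H<0$, so $b>0$. Since $M$ is a torus, integrating \eqref{eq:LW} gives $2b\int H=-c\Area(M)$. The support function $s=\langle f,N\rangle$ satisfies
\[
\int s=3\Vol,\qquad \int sH=-\Area(M),\qquad \int sK=-\int H\,.
\]
Multiplying \eqref{eq:LW} by $s$ and integrating, we obtain
\[
3c\Vol=2b\Area(M)+a\int H=\Big(2b-\frac{ac}{2b}\Big)\Area(M)\,.
\]
The volume is positive, so $ac<4b^2$. Reversing the normal only changes the sign of $b$.
\end{proof}

The existence of embedded tori in the remaining range $b^2<ac<4b^2$ is not settled by our results.

\end{document}
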